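\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}

\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\e}{{\bf e}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title[Mean width of circumscribed random polytopes]{Short proofs for the mean width of circumscribed random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Random polytope, mean width, cap, flag}
\subjclass[2020]{Primary 52A22, Secondary 60D05, 52A27}

\begin{abstract}
Let $K^{(n)}$ be obtained by intersecting $n$ independent isotropic random halfspaces that contain a convex body $K\subset\R^d$. B\"or\"oczky and Schneider showed that the order of the expected excess of mean width lies between $n^{-1}\ln^{d-1}n$ and $n^{-2/(d+1)}$. We give a short elementary proof of both bounds, which quotes no result on random polytopes or floating bodies. We also give a short proof of their asymptotic formula for simplicial polytopes. It applies to all polytopes, and so confirms the extension that they predicted.
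\end{abstract}

\maketitle

\section{Introduction and Results}\label{sec1}

A convex body can be approximated at random from inside, by the convex hull of random points, or from outside, by the intersection of random halfspaces. The second model was introduced in the plane by R\'enyi and Sulanke \cite{RS68}. In arbitrary dimension, B\"or\"oczky and Schneider \cite{BS10} found the best and the worst order of approximation, measured by the mean width. Their proof rests on the theory of the first model. The purpose of this note is to prove their theorems directly.

Let $K\subset\R^d$, $d\ge2$, be a convex body with interior points and with support function $h(K,\cdot)$. Its mean width is
\[ W(K)=2\int_{S^{d-1}}h(K,u)\,\sigma(\D u),\]
where $\sigma$ is the uniform probability measure on the unit sphere. Put $K_1:=K+B^d$, with $B^d$ the unit ball. Choose $(u_1,t_1),\dots,(u_n,t_n)$ independently and uniformly in $S^{d-1}\times[0,1]$, and define
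\begin{equation}\label{model}
K^{(n)}:=\{x\in K_1:\langle x,u_i\rangle\le h(K,u_i)+t_i\mbox{ for }i=1,\dots,n\}.
\end{equation}
The distribution of each of the $n$ bounding hyperplanes is the normalized motion invariant measure on the hyperplanes that meet $K_1$ and miss ${\rm int}\,K$, so this is the model of \cite{BS10}. We are interested in
\[ \delta_n(K):=\E W(K^{(n)})-W(K).\]
The letters $c,C,n_0$ stand for positive constants which depend only on $K$ and may change from one occurrence to the next. The main result of \cite{BS10} is the following.

\begin{thrm}\label{t1}
For $n\ge n_0$,
\begin{equation}\label{main}
c\,n^{-1}\ln^{d-1}n<\E W(K^{(n)})-W(K)<C\,n^{-2/(d+1)}.
\end{equation}
\end{thrm}

B\'ar\'any and Larman \cite{BL88} had found the same two orders for the volume missed by the convex hull of $n$ uniform points in $K$. The left side of (\ref{main}) is deduced in \cite{BS10} from their lower bound for the volume of the wet part of a convex body, and so are its Poisson versions in \cite{Sch19} and \cite{HS20}. For the right side, \cite{BS10} and \cite{Sch19} combine Hadwiger's theorem on rotation means with asymptotic results for random points in a ball. B\"or\"oczky, Fodor and Hug \cite{BFH10} determined the limit of $n^{2/(d+1)}\delta_n(K)$ by a much longer argument. Hug and Schneider \cite{HS20}, following Brunel \cite{Bru17}, derived the upper bound in the Poisson model from Bronshtein's entropy estimate for convex bodies.

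None of these results is needed here. For the lower bound we write down a small cap through a given point explicitly (Lemma \ref{lem1}). For the upper bound, one integration over the rotation group gives the next theorem, and a union bound then settles the case of a ball.

\begin{thrm}\label{t2}
If $B$ is a ball with $W(B)=W(K)$, then $\E W(K^{(n)})\le\E W(B^{(n)})$ for all $n$.
\end{thrm}

In \cite{BS10} this is phrased as the maximality of $\E W(K^{(n)})/W(K)$ at balls. The mean width has to be kept fixed, as it is in the proof given there: since $K^{(n)}\supset K+(\min_it_i)B^d$, the quotient is unbounded when $K$ shrinks to a point.

A \emph{flag} of a $d$-polytope $P$ is a chain of faces $F_0\subset\dots\subset F_d=P$ with $\dim F_k=k$. Let $T(P)$ be the number of flags.

\begin{thrm}\label{t3}
For every $d$-polytope $P\subset\R^d$, as $n\to\infty$,
\[ \E W(P^{(n)})-W(P)\sim\frac{2\,T(P)}{(d+1)^{d-1}(d-1)!}\,\frac{\ln^{d-1}n}{n}.\]
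\end{thrm}

A simplicial polytope with $r$ facets has $r\,d!$ flags, and the constant becomes $2rd/(d+1)^{d-1}$. This case is Theorem 1.3 of \cite{BS10}, proved there by the method of Affentranger and Wieacker \cite{AW91}. The general formula was proposed in \cite{BS10} by analogy with a theorem of B\'ar\'any and Buchta \cite{BB93}; we know of no earlier proof of it. We obtain it by dominated convergence, so that no error terms have to be estimated.

\medskip

\noindent{\bf Remark.} Several ideas below are borrowed. Rotational averaging and the polarity formula (\ref{polar}) are taken from \cite{BS10}. Splitting a neighborhood into orthants, and bounding a probability from below by an empty cap, are standard devices; see \cite{BL88,BFH10}. Lemma \ref{lem1} is closest to the proof of \cite[Theorem 2]{BL88}, which also uses successive sections, but estimates Macbeath regions and then compares them with caps. The variables $U_k$ in that lemma are those of Rosenblatt \cite{Ros52} and Knothe \cite{Kno57}. Flag simplices are used in \cite{BB93,Schu91} and, for weighted floating bodies, in \cite{BSW18}. Poisson limits at a vertex appear in \cite{Gro88} for polygons and in \cite{CY17} for simple polytopes. The calculation in Lemma \ref{lem2} is a Poisson version of that in \cite{AW91}, and the second moment occurring in it was found by Reed \cite{Ree74}.

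\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{sec2}

We write $V$ for volume, $o$ for the origin, and $e_1,\dots,e_d$ for the standard basis.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $b:=W(K)/2$ and $B:=bB^d$, and use the same pairs $(u_i,t_i)$ in (\ref{model}) for all bodies. With $\D\vartheta$ the Haar probability measure on $SO(d)$, we have $\int h(\vartheta K,u)\,\D\vartheta=b$ for every unit vector $u$. The sublinear function
\[ \int h((\vartheta K)^{(n)},\cdot)\,\D\vartheta \]
is therefore at most $b+1$ on $S^{d-1}$ and at most $b+t_i$ at $u_i$. Thus it is the support function of a convex body contained in $B^{(n)}$, and integration over the sphere gives
\[ \int W((\vartheta K)^{(n)})\,\D\vartheta\le W(B^{(n)}).\]
Now take expectations. By isotropy, $\E W((\vartheta K)^{(n)})=\E W(K^{(n)})$ for every $\vartheta$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t1}]
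Put $Z:=h(B^{(n)},e_d)-b\in[0,1]$. By Theorem \ref{t2} and isotropy, $\delta_n(K)\le\delta_n(B)=2\E Z$.

Let $0<r\le1$. The cap $\{u\in S^{d-1}:\langle u,e_d\rangle\ge1-r\}$ projects onto a $(d-1)$-ball of radius at least $\sqrt r$. The hyperplanes $e_1^\perp,\dots,e_{d-1}^\perp$ therefore cut it into $2^{d-1}$ congruent pieces of measure at least $cr^{(d-1)/2}$. Suppose that each piece contains some $u_i$ with $t_i\le r$. Take $x\in B^{(n)}$ with $x_d=b+Z$, and choose such a $u_i$ whose first $d-1$ coordinates agree in sign with those of $x$. Then
\[ (1-r)(b+Z)\le\langle x,u_i\rangle\le b+r,\]
so that $Z\le(b+2)r$. Consequently,
\[ \PP(Z>(b+2)r)\le2^{d-1}\exp(-cnr^{(d+1)/2}).\]
This holds trivially for $r>1$. Integration over $r>0$ gives $\E Z\le Cn^{-2/(d+1)}$.
\end{proof}

Balls attain this order. Indeed, if $Z<r\le1$, then $(b+r)e_d\notin B^{(n)}$, so some $i$ has $t_i<r$ and $\langle u_i,e_d\rangle>1-r/b$. Hence $\PP(Z<r)\le Cnr^{(d+1)/2}$, which is at most $1/2$ if $r$ is a small multiple of $n^{-2/(d+1)}$.

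The lower bound comes from the following lemma.

\begin{lem}\label{lem1}
Let $L\subset\R^d$ be a convex body with interior points. There are functions $U_1,\dots,U_d$ on ${\rm int}\,L$ with these two properties.

{\rm (a)} If $x$ is uniformly distributed in $L$, then $U_1(x),\dots,U_d(x)$ are independent and uniformly distributed in $[0,1]$.

{\rm (b)} Every $x\in{\rm int}\,L$ lies in a closed halfspace $H^+$ with
\[ V(L\cap H^+)\le d^d\,V(L)\,U_1(x)\cdots U_d(x).\]
\end{lem}

\begin{proof}
For $x\in{\rm int}\,L$ and $k=1,\dots,d+1$, let $v_k$ be the $(d-k+1)$-dimensional volume of the section
\[ M_k:=\{y\in L:y_j=x_j\mbox{ for }j<k\};\]
thus $v_1=V(L)$ and $v_{d+1}=1$. For $k\le d$, let $U_k(x)$ be the fraction of the volume of $M_k$ that lies in $\{y_k\le x_k\}$. This is the continuous conditional distribution function of the $k$th coordinate, given the preceding ones, evaluated at $x_k$. For uniform $x$ it is therefore uniform and independent of $x_1,\dots,x_{k-1}$, which determine $U_1,\dots,U_{k-1}$. This proves (a).

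Let $\ell_k:=x_k-\min\{y_k:y\in M_k\}$. The set $M_k\cap\{y_k\le x_k\}$ contains a cone with base $M_{k+1}$ and height $\ell_k$, so $U_kv_k\ge\ell_kv_{k+1}/(d-k+1)$. Multiplying these inequalities, we get
\begin{equation}\label{cones}
\ell_1\cdots\ell_d\le d!\,V(L)\,U_1\cdots U_d.
\end{equation}

The projection of $L$ to the first $k$ coordinates has the boundary point $(x_1,\dots,x_{k-1},x_k-\ell_k)$. A supporting hyperplane there misses the interior point $(x_1,\dots,x_k)$, so it is not parallel to $e_k$. It yields an affine function
\[ f_k(y)=y_k+(\mbox{affine function of }y_1,\dots,y_{k-1})\]
with $f_k\ge0$ on $L$ and $f_k(x)=\ell_k$. The halfspace
\[ H^+:=\{y:f_1(y)/\ell_1+\dots+f_d(y)/\ell_d\le d\}\]
contains $x$. The affine map $(f_1,\dots,f_d)$ has determinant $1$ and sends $L\cap H^+$ into the simplex with vertices $o,d\ell_1e_1,\dots,d\ell_de_d$. Hence $V(L\cap H^+)\le d^d\ell_1\cdots\ell_d/d!$, and (\ref{cones}) gives (b).
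\end{proof}

We apply the lemma to the polar body. Assume that $o\in{\rm int}\,K$, and put $L:=K^*$ and $L_0:=(K_1)^*\subset{\rm int}\,L$. By (\ref{model}), the polar of $K^{(n)}$ is
\[ L_n:=\conv(L_0\cup\{X_1,\dots,X_n\}),\qquad X_i:=\frac{u_i}{h(K,u_i)+t_i}.\]
In polar coordinates one sees that the distribution $\nu$ of $X_i$ is concentrated on $L\setminus L_0$ and has there a density proportional to $\|x\|^{-d-1}$. In particular, this density lies between $c$ and $C$ on $L\setminus L_0$. A point $u/(h(K,u)+t)$ is outside $L_n$ exactly if $t<h(K^{(n)},u)-h(K,u)$. Integrating over $(u,t)\in S^{d-1}\times[0,1]$ and taking expectations, we obtain
\begin{equation}\label{polar}
\delta_n(K)=2\int_Lq_n\,\D\nu,\qquad q_n(x):=\PP(x\notin L_n).
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{t1}]
Let $G:=\{x\in{\rm int}\,L:U_1\cdots U_d\le1/n\}$. A product of $d$ independent uniform variables has the decreasing density $\ln^{d-1}(1/s)/(d-1)!$ on $(0,1)$. Therefore,
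\[ V(G)\ge\frac{V(L)}{(d-1)!}\,\frac{\ln^{d-1}n}{n}.\]
Each $x\in G$ lies in a halfspace $H^+$ with $V(L\cap H^+)\le d^dV(L)/n$. For $n\ge n_0$ this halfspace misses $L_0$, because a halfspace meeting $L_0$ cuts from $L$ at least half of a ball of fixed radius. It follows that $x\notin L_0$, and that $x\notin L_n$ whenever no $X_i$ falls into $H^+$. Thus $\nu(G)\ge cV(G)$, and $q_n\ge(1-C/n)^n\ge c$ on $G$. Now (\ref{polar}) completes the proof of Theorem \ref{t1}.
\end{proof}

\section{A Poisson process in the orthant}\label{sec3}

The rest of the paper concerns Theorem \ref{t3}. Its constant comes from the following model. Let $\eta$ be a Poisson process of constant intensity $\lambda>0$ in $\R_+^d:=(0,\infty)^d$, and put
\[ \e:=(1,\dots,1),\qquad q(\lambda):=\PP(\e\notin\conv\eta).\]
We shall use the Slivnyak--Mecke formula \cite[Corollary 3.2.3]{SW08}: for measurable $f\ge0$,
\[ \E\sum_{F\subset\eta,\,|F|=d}f(F,\eta)=\frac{\lambda^d}{d!}\int_{(\R_+^d)^d}\E f(\{p_1,\dots,p_d\},\eta\cup\{p_1,\dots,p_d\})\,\D p_1\cdots\D p_d.\]

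\begin{lem}\label{lem2}
Almost surely, $\e\notin\conv\eta$ holds if and only if some $a\in\R_+^d$ satisfies $\langle a,p\rangle>\langle a,\e\rangle$ for all $p\in\eta$. Moreover,
\[ \int_0^\infty q(\lambda)\,\D\lambda=\frac{d!}{(d+1)^{d-1}}.\]
\end{lem}

\begin{proof}
Almost surely, bounded sets contain finitely many points of $\eta$, no $d+1$ points of $\eta\cup\{o,\e\}$ lie in a hyperplane, and
\begin{equation}\label{axes}
\eta\mbox{ meets }\{y\in\R_+^d:y_k>1/\varepsilon,\ y_j<\varepsilon\mbox{ for }j\ne k\}\quad\mbox{for all $k$ and all }\varepsilon>0,
\end{equation}
since these sets have infinite volume. The set
\[ A:=\{a\in[0,\infty)^d:\langle a,p\rangle\ge1\mbox{ for all }p\in\eta\}\]
is nonempty, closed and convex. By (\ref{axes}) it lies in $\R_+^d$, so near each of its points it is described by finitely many of the inequalities $\langle a,p\rangle\ge1$. For a $d$-element set $F=\{p_1,\dots,p_d\}\subset\eta$, define $a_F$ by $\langle a_F,p_j\rangle=1$ for all $j$. The function $\langle\cdot,\e\rangle$ attains its minimum on $A$ at a vertex. The optimality condition of linear programming, together with general position, thus provides an $F$ such that
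\begin{equation}\label{entry}
a_F\in A,\qquad \e=\beta_1p_1+\dots+\beta_dp_d\quad\mbox{with all }\beta_j>0.
\end{equation}
Conversely, (\ref{entry}) implies $\langle a,\e\rangle\ge\sum\beta_j=\langle a_F,\e\rangle$ for $a\in A$, with equality only for $a=a_F$. Hence exactly one $F$ satisfies (\ref{entry}).

By general position, $\beta:=\sum\beta_j\ne1$. If $\beta<1$, then $a=a_F$ separates $\e$ from $\eta$ as required. If $\beta>1$, then $\e\in\conv\eta$, because $\conv\eta$ contains $\e/\beta$ and, by (\ref{axes}), arbitrarily large multiples of $\e$. This proves the first assertion. It also shows that $q(\lambda)$ is the expected number of sets $F$ such that $a:=a_F\in\R_+^d$, $\e\in\conv(\{o\}\cup F)$, and $\eta$ misses the simplex $\{y\in\R_+^d:\langle a,y\rangle<1\}$. This simplex has volume $1/(d!\,\Pi)$, where $\Pi:=a_1\cdots a_d$.

We parametrize $(p_1,\dots,p_d)$ by $a$ and by the points $w_j:=(a_1p_{j1},\dots,a_dp_{jd})$ of $\Delta:=\conv\{e_1,\dots,e_d\}$. On $\Delta$ we use Lebesgue measure in the first $d-1$ coordinates. Let $p$ and $w$ be the matrices with rows $p_j$ and $w_j$. When the $p_{jk}$ with $k<d$ are held fixed, $\langle a,p_j\rangle=1$ gives $a_d\,\D p_{jd}=-\langle p_j,\D a\rangle$. Therefore,
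\[ \D p_1\cdots\D p_d=\frac{|\det p|}{a_d^d}\,\D a\prod_{j\le d,\,k<d}\D p_{jk}=\frac{|\det w|}{\Pi^{d+1}}\,\D a\,\D w,\]
and the Slivnyak--Mecke formula yields
\[ q(\lambda)=\frac{\lambda^d}{d!}\int_{\Delta^d}\int_{\conv\{o,w_1,\dots,w_d\}}\exp\Big(-\frac{\lambda}{d!\,\Pi}\Big)\frac{|\det w|}{\Pi^{d+1}}\,\D a\,\D w.\]
We have $\int_0^\infty\lambda^d\exp(-\lambda/(d!\,\Pi))\,\D\lambda=d!\,(d!\,\Pi)^{d+1}$, so $\Pi$ cancels when we integrate over $\lambda$. The integration over $a$ then contributes the volume $|\det w|/d!$. Thus
\[ \int_0^\infty q(\lambda)\,\D\lambda=(d!)^d\int_{\Delta^d}(\det w)^2\,\D w=(d!)^{d+1}\det\Big(\int_\Delta y_ky_l\,\D y\Big)_{k,l=1}^d,\]
where the last step follows by expanding both factors $\det w$. The last matrix has entries $2/(d+1)!$ on the diagonal and $1/(d+1)!$ elsewhere. Its determinant is $(d+1)/((d+1)!)^d$, which gives the stated value.
\end{proof}

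\section{The proof of Theorem \ref{t3}}\label{sec4}

We use (\ref{polar}) with $K=P$. The polytope $L=P^*$ also has $T(P)$ flags. For a flag $F_0\subset\dots\subset F_d$ of $L$, let $b_k$ be the centroid of $F_k$, and let $S:=\conv\{b_0,\dots,b_d\}$. These simplices form the barycentric subdivision of $L$, so it suffices to show that
\begin{equation}\label{flag}
\lim_{n\to\infty}\frac{n}{\ln^{d-1}n}\int_Sq_n\,\D\nu=\frac1{(d+1)^{d-1}(d-1)!}.
\end{equation}

We identify $z\in\R^d$ with the point $b_0+\sum_{k=1}^dz_k(b_k-b_{k-1})$. With the conventions $z_0=1$ and $z_{d+1}=0$, this point is $\sum_{k=0}^d(z_k-z_{k+1})b_k$, and hence $S=\{1\ge z_1\ge\dots\ge z_d\ge0\}$. Let $\rho$ be the density of $\nu$ in these coordinates. It lies between $c$ and $C$ on $L\setminus L_0$ and vanishes elsewhere. Its restriction to $L$ is continuous at the vertex $b_0$, with a value $\rho_0>0$.

Let $g\ge0$ be the affine inequality belonging to a facet of $L$. Its \emph{type} is the least $k$ such that the facet does not contain $F_k$. Then $g(b_j)=0$ for $j<k$ and $g(b_j)>0$ for $j\ge k$. Normalizing by $g(b_k)=1$, we have
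\begin{equation}\label{type}
g(z)=\sum_{j\ge k}(z_j-z_{j+1})g(b_j)=z_k+\sum_{j>k}\alpha_jz_j
\end{equation}
with constants $\alpha_j$. Each of the types $1,\dots,d$ occurs, because $F_{k-1}$ is an intersection of facets. From (\ref{type}) we derive first a bound for $q_n$ and then a limit.

\begin{lem}\label{lem3}
{\rm (a)} For $z\in S$, we have $q_n(z)\le2^d\exp(-cnz_1\cdots z_d)$.

{\rm (b)} Let $s>0$. If $z\in\R_+^d$ depends on $n$ in such a way that $nz_1\cdots z_d=s$ and $z_k/z_{k-1}\to0$ for $k=1,\dots,d$, then $q_n(z)\to q(\rho_0s)$.
\end{lem}

\begin{proof}
(a) Let $g$ have type $k$. The first expression in (\ref{type}) shows that $g(z)\ge cz_k$. The second shows that $g(z)$ changes by at most $C\varepsilon z_k$ if each $z_j$, $1\le j\le d$, is changed by at most $\varepsilon z_j$. For a small constant $\varepsilon$, the box $\prod_j[(1-\varepsilon)z_j,(1+\varepsilon)z_j]$ is therefore contained in $L$. Split it into $2^d$ boxes with common corner $z$. If $z\notin L_n$, then by separation one of them misses $L_n$. Such a box contains no $X_i$, and since it misses $L_0$, its $\nu$-measure is at least $cz_1\cdots z_d$. The union bound gives (a).

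(b) Apply the map $y\mapsto(y_1/z_1,\dots,y_d/z_d)$, which sends $z$ to $\e$, and mark images by a prime. By (\ref{type}), an inequality of type $k$ for $L'$ reads
\begin{equation}\label{scaled}
y_k+\sum_{j>k}o(1)\,y_j\ge0\qquad(y_0=1).
\end{equation}
So a fixed point of $\R_+^d$ is eventually in $L'$, and a fixed point with a negative coordinate is eventually outside $L'$. The intensity of the sample $\xi:=\{X_1',\dots,X_n'\}$ at $y$ is $s\rho(z_1y_1,\dots,z_dy_d)$. It converges boundedly, almost everywhere, to $\lambda:=\rho_0s$ on $\R_+^d$ and to $0$ elsewhere. For each cube $Q=[-R,R]^d$, the distribution of $\xi\cap Q$ therefore converges in total variation to that of $\eta\cap Q$: the binomial number of points has a Poisson limit, and given this number the points are independent, with a density converging in $L^1$. Consequently,
\[ \limsup_{n\to\infty}q_n(z)\le\PP(\e\notin\conv(\eta\cap Q)),\]
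and the right side tends to $q(\lambda)$ as $R\to\infty$.

For the opposite inequality, fix $m\in{\mathbb N}$ and take $R=2dm$. Call a set \emph{$m$-separated} if some $a\in[1/m,1]^d$ satisfies $\langle a,y\rangle>\langle a,\e\rangle$ for all its points $y$. For large $n$, (\ref{scaled}) shows that all coordinates of any $y\in L'$ are at least $-\|y\|_\infty/(2dm)$; in particular, one of them equals $\|y\|_\infty$. Hence
\[ \langle a,y\rangle\ge\frac{\|y\|_\infty}{2m}>d\ge\langle a,\e\rangle\qquad\mbox{for }y\in L'\setminus Q,\ a\in[1/m,1]^d.\]
Also $L_0'\subset L'\setminus Q$ for large $n$, since the preimage of $Q$ shrinks to $b_0\notin L_0$. Thus $\e\notin L_n'$ as soon as $\xi\cap Q$ is $m$-separated, and so
\[ \liminf_{n\to\infty}q_n(z)\ge\PP(\eta\cap Q\mbox{ is $m$-separated})\ge\PP(\eta\mbox{ is $m$-separated}).\]
By Lemma \ref{lem2}, the right side tends to $q(\lambda)$ as $m\to\infty$.
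\end{proof}

To prove (\ref{flag}), let $n\ge3$ and substitute
\[ z_k=n^{-\tau_k}\quad(k<d),\qquad z_d=s\,n^{-\tau_d},\qquad\mbox{where }\tau_d:=1-\tau_1-\dots-\tau_{d-1}.\]
Then $nz_1\cdots z_d=s$, and the Jacobian has absolute value $n^{-1}\ln^{d-1}n$. Hence
\[ \frac{n}{\ln^{d-1}n}\int_Sq_n\,\D\nu=\int_0^\infty\int_{\R^{d-1}}{\bf 1}\{z\in S\}\,q_n(z)\rho(z)\,\D\tau_1\cdots\D\tau_{d-1}\,\D s.\]
If $z\in S$, then all $z_k\le1$, so $\tau_1,\dots,\tau_{d-1}$ are nonnegative with sum at most $1+|\ln s|$. On this region the integrand is at most $C\exp(-cs)$, by Lemma \ref{lem3}(a). This is an integrable majorant, independent of $n$.

Let $\Theta\subset\R^{d-1}$ be the set where $0<\tau_1<\dots<\tau_d$. It is one of $d!$ parts of equal volume of the standard simplex, so its volume is $1/(d!\,(d-1)!)$. Outside the closure of $\Theta$, we have $z\notin S$ for large $n$. In $\Theta$, we have $z_k/z_{k-1}\to0$ for all $k$, and the integrand tends to $\rho_0\,q(\rho_0s)$ by Lemma \ref{lem3}(b). By dominated convergence and Lemma \ref{lem2}, the integral converges to
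\[ \frac1{d!\,(d-1)!}\int_0^\infty q(\lambda)\,\D\lambda=\frac1{(d+1)^{d-1}(d-1)!}.\]
This is (\ref{flag}), and Theorem \ref{t3} is proved. \qed

\end{document}
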